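# A nonsymmetric Leonard theorem and distance-regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** J.-H. Lee obtained nonsymmetric $q$-Racah polynomials and their orthogonality relations from a $Q$-polynomial distance-regular graph of $q$-Racah type that contains a Delsarte clique. We construct such Laurent polynomials for every distance-regular graph and prove orthogonality relations with weights in product form. We then prove a nonsymmetric version of Leonard's theorem: a finite system of orthogonal Laurent polynomials has a dual system if and only if it consists of truncated nonsymmetric Askey–Wilson polynomials. To reach the other types in the Askey scheme, we replace Laurent polynomials by polynomials on a conic. Every Leonard system then has a nonsymmetric extension with duality, apart from Bannai–Ito type with odd diameter, where none can exist. For $q\ne\pm1$, every system with duality on these conics is such an extension.

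## 1 Introduction

Leonard's theorem [Le], [BI, Section III.5] states that a finite system of orthogonal polynomials whose dual is again orthogonal belongs to the terminating branch of the Askey scheme. The nonsymmetric Askey–Wilson polynomials are Laurent polynomials attached to the double affine Hecke algebra (DAHA) of type $(C_1^\vee,C_1)$, and they also have a duality [S, KM].

Lee [L1, L2] found a finite version of these Laurent polynomials in a distance-regular graph $\Gamma$. He assumed that $\Gamma$ is $Q$-polynomial, has $q$-Racah type, and contains a Delsarte clique. The main theorem of [L2] is an orthogonality relation, and that paper ends by proposing a nonsymmetric Leonard theorem. Lee and Tanaka [LT] describe this as a big goal of the project. They treat the dual polar graphs, and Lee [L3] treats the Grassmann graphs.

Several related results start from a DAHA module. Such modules are classified in [Hu], related to Leonard pairs in [NT], and related to polynomials on the unit circle in [TVZ]. The nonsymmetric Wilson polynomials are identified in [GVZ]. The bispectral problem for orthogonal Laurent polynomials and differential operators is solved in [GV].

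We prove three results. The first (Theorem 5.1) removes all three hypotheses from Lee's orthogonality theorem, and corrects its form; see Note 5.2. It uses the five-diagonal matrices of [CMV], whose connection with the DAHA appears in [TVZ], and the standard decomposition of a pair of projections [Ha]. In place of a clique we use weights equivalent to the geometric parameter sequences of Lee, Park and Seong [LPS].

The second result (Theorems 7.3 and 7.4) gives nonsymmetric polynomials with duality for all types of Leonard systems at once, with one unavoidable exception, and proves a converse. For $q=\pm1$ the converse needs an additional hypothesis, which cannot be dropped for $q=1$.

The third result (Theorem 8.2) is the nonsymmetric Leonard theorem for Laurent polynomials. It assumes only orthogonality and duality. The shape of the grid and the DAHA action are conclusions, and roots of unity are allowed.

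Sections 2 and 3 contain background. Sections 4 and 5 construct the space $\mathbf W$ and prove the orthogonality relations. Sections 6 and 7 treat Leonard systems of arbitrary type. Section 8 classifies the Laurent polynomials with duality, and Section 9 concludes.

**Notation 1.1.** All scalars are complex. Matrices are indexed by $0,\dots,N$, and $e_0,\dots,e_N$ is the standard basis. The *blocks of type 0* are $\{0\},\{1,2\},\{3,4\},\dots$, and the *blocks of type 1* are $\{0,1\},\{2,3\},\dots$. The last block may be a singleton. A matrix has *type* $\tau$ if it is block diagonal for the blocks of type $\tau$. It is *unreduced* if, in addition, all off-diagonal entries of its $2\times2$ blocks are nonzero. A vector *ends at* $n$ if its last nonzero coordinate has index $n$.

Let $\mathcal L_n$ be the span of the first $n+1$ of $1,y^{-1},y,y^{-2},y^2,\dots$, and let $\mathcal L_{-1}=0$. Elements of $\mathcal L_n\setminus\mathcal L_{n-1}$ have *degree* $n$. We write $\check f[y]=f[y^{-1}]$.

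## 2 Orthogonal Laurent polynomials

We begin with the basic property of the matrices of [CMV].

**Lemma 2.1.** *Let $S_0,S_1$ be invertible unreduced matrices of types $0,1$, and let $S=S_0S_1$. For $0\le n\le N$,*
$$\mathcal L_n[S]\,e_0=\operatorname{span}(e_0,\dots,e_n),\qquad e_0^t\,\mathcal L_n[S^{-1}]=\operatorname{span}(e_0^t,\dots,e_n^t).$$

*Proof.* Apply unreduced matrices of types $1,0,1,\dots$ in turn to $e_0$. Each raises the ending index by one, until it reaches $N$. Thus $S^ke_0$ ends at $2k$. Since $S_0^{-1}e_0\in\mathbb Ce_0$, the vector $S^{-k}e_0$ ends at $2k-1$. For the second assertion, apply the first to $(S^{-1})^t$. ∎

**Definition 2.2.** Let $y_0,\dots,y_N$ be distinct nonzero scalars, called *nodes*. Laurent polynomials $E_0=1,E_1,\dots,E_N$ of degrees $0,1,\dots,N$ form an *orthogonal system* if there are nonzero weights $w_m$ such that $\ell(f)=\sum_mw_mf[y_m]$ satisfies
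$$\ell(E_n\check g)=0\qquad(g\in\mathcal L_{n-1},\ 1\le n\le N).$$
An orthogonal system $\{E^*_m\}$ with nodes $y^*_0,\dots,y_N^*$ is *dual* to $\{E_n\}$ if $E_n[y_m]=E_m^*[y_n^*]$ for all $n,m$.

For nodes on the unit circle and positive weights, this is ordinary orthogonality. In general, evaluation at the nodes is a bijection $\mathcal L_N\to\mathbb C^{N+1}$. Hence the pairing $\ell(f\check g)$ is nondegenerate on $\mathcal L_N$. Its Gram matrix in the basis $\{E_n\}$ is triangular, so $\ell(E_n\check E_n)\neq0$.

**Lemma 2.3.** *For an orthogonal system and $\tau\in\{0,1\}$, the matrix $\big(\ell(y^\tau E_nE_{n'})\big)$ is unreduced of type $\tau$.*

*Proof.* If $r\equiv\tau\pmod 2$ then $y^\tau\mathcal L_r=\check{\mathcal L}_r$. So the entry vanishes when $n>r\ge n'$, and this symmetric matrix has type $\tau$. For a block $\{n-1,n\}$ we have $\check{\mathcal L}_n=y^\tau\mathcal L_{n-1}+\check{\mathcal L}_{n-1}$. If the $(n,n-1)$ entry vanished, we would get $\ell(E_n\check E_n)=0$. ∎

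For nonzero $a,b,c,d,q$, the basic representation of the DAHA on $\mathbb C[y,y^{-1}]$ is given by [K, Section 3]
$$T_1f=-abf+\frac{(1-ay)(1-by)}{1-y^2}\big(f[1/y]-f[y]\big),$$
$$T_0f=-\frac{cd}{q}f+\frac{(c-y)(d-y)}{y^2-q}\big(f[q/y]-f[y]\big).$$
These satisfy $(T_1+1)(T_1+ab)=0=(T_0+1)(T_0+cd/q)$. Both preserve each $\mathcal L_{2k}$. Modulo $\mathcal L_{2k-2}$ we have $T_1y^k\equiv y^{-k}$ and $T_0y^{-k}\equiv q^{-k}y^k$. Therefore
$$T_1^{-1}\mathcal L_n=\check{\mathcal L}_n.\tag{2.1}$$
With the quadratic relations, it also follows that $T_1T_0$ preserves $\mathcal L_n$ and acts on $\mathcal L_n/\mathcal L_{n-1}$ as $\lambda_n$, where
$$\lambda_{2k}=abcdq^{k-1},\qquad\lambda_{2k-1}=q^{-k}.$$
If $\lambda_0,\dots,\lambda_N$ are distinct, then $T_1T_0$ has an eigenfunction of each degree $n\le N$, unique up to a scalar. This is the *nonsymmetric Askey–Wilson polynomial* of degree $n$. The degrees $2k$ and $2k-1$ carry the indices $k$ and $-k$ in [K, L2].

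## 3 Distance-regular graphs and Leonard systems

Fix $D\ge3$. Let $L$ be an irreducible tridiagonal matrix indexed by $0,\dots,D$, with constant row sum $\theta_0$ and distinct eigenvalues $\theta_0,\dots,\theta_D$. The main example is the intersection matrix of a distance-regular graph, with $L_{i,i-1}=c_i$, $L_{ii}=a_i$ and $L_{i,i+1}=b_i$.

Define $k_0=1$ and $k_iL_{i,i+1}=k_{i+1}L_{i+1,i}$. Then $L$ is self-adjoint for the form $\sum_ik_if(i)g(i)$. Let $f_j$ be the $\theta_j$-eigenvector with $f_j(0)=1$, and put
$$\nu=\sum_ik_i,\qquad k_j^*=\nu\Big/\sum_ik_if_j(i)^2 .$$
For a graph, $\nu$ is the number of vertices and $k_j^*$ is the multiplicity of $\theta_j$ [BCN, Section 4.1].

Write $\sigma_i=f_D(i)$. We call $\theta_D$ *admissible* if the $\sigma_i$ are nonzero and $\sigma_i\neq\sigma_{i+1}$ for $0\le i<D$. The least eigenvalue of a distance-regular graph is always admissible, because its $\sigma_i$ alternate strictly in sign [BCN, Section 4.1].

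We call $L$ *$Q$-polynomial* if there are distinct $\theta_0^*,\dots,\theta_D^*$ such that each $f_j(i)$ is a polynomial of degree $j$ in $\theta_i^*$. For graphs this is the usual notion. By orthogonality, $\operatorname{diag}(\theta_i^*)$ is then irreducible tridiagonal in the basis $\{f_j\}$. Such pairs $(L,\theta^*)$ are exactly the Leonard systems of diameter $D$, written in a standard basis [T2, Section 10].

A sequence $\theta$ of distinct scalars is *$\beta$-recurrent* if $\theta_{j-1}-\beta\theta_j+\theta_{j+1}$ equals a constant $\gamma$ for $1\le j\le D-1$. For a Leonard system, $\theta$ and $\theta^*$ are $\beta$-recurrent with the same $\beta$ [T1, Theorem 1.9]. Fix $q$ with $\beta=q+q^{-1}$. We call $(\beta,D)$ *exceptional* if $\beta=-2$ and $D$ is odd.

For a $\beta$-recurrent sequence, put
$$p_i=\frac{\theta_{i-1}-\theta_1}{\theta_i-\theta_0}\quad(1\le i\le D),\qquad p=p_D,\qquad\bar\theta_j=\theta_1+p(\theta_j-\theta_0).$$

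**Lemma 3.1.** *The $p_i$ depend only on $\beta$ and $i$, and $p_1=-1$. In the exceptional case $p=q=-1$. Otherwise $p\notin\{q,q^{-1},p_1,\dots,p_{D-1}\}$.*

*Proof.* Solve the recurrence. If $q\neq\pm1$, then $q^r\ne1$ for $1\le r\le D$ and $p_i=(q^{i-1}-q)/(q^i-1)$. The equation $p_i=p_D$ becomes $(q^2-1)(q^{D-1}-q^{i-1})=0$, and $p=q^{\pm1}$ forces $q^2=1$. If $q=1$, then $p_i=(i-2)/i$. If $q=-1$, then $p_i=-1$ for odd $i$ and $p_i=-(i-2)/i$ for even $i$. ∎

The polynomial $\psi(s,t)=s^2-\beta st+t^2-\gamma(s+t)$ takes a single value $\varrho$ at all points $(\theta_j,\theta_{j\pm1})$. Moreover $\psi(\theta_j,t)-\varrho=(t-\theta_{j-1})(t-\theta_{j+1})$ for $1\le j\le D-1$. The line $t=\theta_1+p(s-\theta_0)$ meets the conic $\psi=\varrho$ at $s=\theta_0$ and $s=\theta_D$. Hence
$$(\bar\theta_j-\theta_{j-1})(\bar\theta_j-\theta_{j+1})=(p-q)(p-q^{-1})(\theta_j-\theta_0)(\theta_j-\theta_D).\tag{3.1}$$

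## 4 The space $\mathbf W$

Assume that $\theta_D$ is admissible. Let $\Omega$ be the set of pairs $(i,i')$ with $0\le i,i'\le D$ and $|i-i'|=1$. Identify $(i,i+1)$ with $2i$ and $(i,i-1)$ with $2i-1$, so that $\Omega=\{0,\dots,2D-1\}$. The blocks of type 0 are the sets with $i$ fixed. The blocks of type 1 are the sets $\{(i,i'),(i',i)\}$. Define
$$\mu(i,i')=\frac{k_iL_{ii'}(\sigma_i-\sigma_{i'})}{(\theta_0-\theta_D)\,\sigma_i}.\tag{4.1}$$
These scalars are nonzero. They are positive when $\theta_D$ is the least eigenvalue of a graph. They satisfy, and are determined by,
$$\sum_{i'}\mu(i,i')=k_i,\qquad\sigma_i\,\mu(i,i')+\sigma_{i'}\,\mu(i',i)=0.\tag{4.2}$$
In particular $\mu_0=1$.

Let $\mathbf W=\mathbb C^\Omega$, with the entrywise product and the bilinear form $\langle f,g\rangle=\sum_n\mu_nf(n)g(n)$. Let $U\subset\mathbf W$ consist of the functions of $i$ alone. We regard each $f_j$ as an element of $U$.

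Let $\pi$ and $\tilde\pi$ take $\mu$-weighted averages over the blocks of type 0 and type 1, respectively. They are self-adjoint unreduced idempotents. Put
$$\rho=1-\pi,\qquad\tilde\rho=1-\tilde\pi,\qquad H=\rho+\tilde\rho-\rho\tilde\rho-\tilde\rho\rho,$$
$$A=\theta_0-(\theta_0-\theta_D)H,\qquad h_j=\frac{\theta_0-\theta_j}{\theta_0-\theta_D}.$$

**Lemma 4.1.** *We have $\mathbf W=\bigoplus_{j=0}^DW_j$, where $W_j=\operatorname{span}(f_j,\rho\tilde\rho f_j)$ is the $h_j$-eigenspace of $H$. On $W_0=\mathbb Cf_0$ we have $\rho=\tilde\rho=0$. On $W_D=\mathbb Cf_D$ we have $\rho=0$ and $\tilde\rho=1$. For $1\le j\le D-1$ the two spanning vectors form a basis, in which*
$$\rho=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad\tilde\rho=\begin{pmatrix}h_j&h_j(1-h_j)\\1&1-h_j\end{pmatrix}.$$
*The operator $A$ acts on $U$ as $L$. The component of $e_0$ in $W_j$ is $(k_j^*/\nu)f_j$.*

*Proof.* For $f\in U$, (4.2) gives
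$$\tilde\rho f(i,i')=\frac{\sigma_i\,(f(i)-f(i'))}{\sigma_i-\sigma_{i'}}.$$
So $\pi\tilde\rho f=(\theta_0-L)f/(\theta_0-\theta_D)$ by (4.1). In particular $\tilde\rho f_0=0$, $\tilde\rho f_D=f_D$, and $\tilde\rho f_j=h_jf_j+\rho\tilde\rho f_j$. For $1\le j\le D-1$ the last term is nonzero, since $h_j\neq0,1$ and $\tilde\rho$ is idempotent. The matrices follow, and they give $H=h_j$ on $W_j$. The dimensions add up to $2D$. Finally, $e_0\in U$ and $\langle e_0,f_j\rangle=1$. ∎

**Lemma 4.2.** *Suppose that $L$ comes from a graph with least eigenvalue $\theta_D$ and a Delsarte clique $C$. Fix $x\in C$. Let $C_i$ be the set of vertices at distance $i$ from $C$, and let $C_i^-=C_i\cap\Gamma_i(x)$ and $C_i^+=C_i\cap\Gamma_{i+1}(x)$. Then $\mu_{2i}=|C_i^-|$ and $\mu_{2i+1}=|C_i^+|$.*

*Proof.* The characteristic vector of $C$ is orthogonal to the $\theta_D$-eigenspace [BCN, Proposition 4.4.6]. That is, $\sum_{x'\in C}\sigma_{\partial(v,x')}=0$ for every vertex $v$. Hence $C_D$ is empty. The equations $|C_{i-1}^+|+|C_i^-|=k_i$ and $|C_i^-|+|C_i^+|=|C_i|$ show inductively that $|C_i^\pm|$ is independent of $x\in C$. Summing the previous identity over $v\in C_i$ now gives $\sigma_i|C_i^-|+\sigma_{i+1}|C_i^+|=0$. So these numbers satisfy (4.2). ∎

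Thus, when a Delsarte clique exists, $\mathbf W$ is the space of [L1, L2], and $\pi,\tilde\pi$ are the projections onto $M\hat x$ and $M\hat C$ used there.

## 5 Orthogonality for $\varepsilon_n$

Choose $\kappa_0,\kappa_1\notin\{0,1\}$ and put
$$t_0=\pi+\kappa_0\rho,\qquad t_1=\tilde\pi+\kappa_1\tilde\rho,\qquad\mathbf Y=t_0t_1.$$
By Lemma 2.1, for each $n\in\Omega$ there is a unique $\varepsilon_n$ of degree $n$ with $\varepsilon_n[\mathbf Y]e_0=e_n$. Let $\varepsilon_n^\circ$ be defined in the same way from $\kappa_0^{-1},\kappa_1^{-1}$.

Put $y_0=1$ and $y_{2D-1}=\kappa_1$. For $1\le j\le D-1$, let $y_{2j-1},y_{2j}$ be the roots of
$$y^2-\big(1+\kappa_0\kappa_1-(1-\kappa_0)(1-\kappa_1)h_j\big)y+\kappa_0\kappa_1.\tag{5.1}$$

**Theorem 5.1.** *Let $\theta_D$ be admissible, and suppose that each polynomial (5.1) has distinct roots. Then*
$$\sum_{m=0}^{2D-1}w_m\,\varepsilon_n[y_m]\,\varepsilon^\circ_{n'}[y_m^{-1}]=\delta_{nn'}\,\mu_n .$$
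*Here $w_0=1/\nu$ and $w_{2D-1}=k_D^*/\nu$. For $\{y_m,y_m'\}=\{y_{2j-1},y_{2j}\}$,*
$$w_m=\frac{k_j^*}{\nu}\,\frac{(1-y'_m)(y_m-\kappa_0)}{(1-\kappa_0)(y_m-y'_m)}.$$
*In particular, take any distance-regular graph with least eigenvalue $\theta_D$, and take $|\kappa_0|=|\kappa_1|=1$. Then the roots are distinct, the weights are positive, and $\varepsilon_n^\circ[y_m^{-1}]=\overline{\varepsilon_n[y_m]}$.*

*Proof.* The adjoint of $t_0^{-1}t_1^{-1}$ is $\mathbf Y^{-1}$. Therefore
$$\delta_{nn'}\mu_n=\langle e_n,e_{n'}\rangle=\big\langle\varepsilon^\circ_{n'}[\mathbf Y^{-1}]\,\varepsilon_n[\mathbf Y]e_0,\;e_0\big\rangle .$$
By Lemma 4.1, $\mathbf Y$ acts as $1$ on $W_0$ and as $\kappa_1$ on $W_D$. On each other $W_j$ it has characteristic polynomial (5.1) and upper left entry $1-(1-\kappa_1)h_j$. Hence $\langle f[\mathbf Y]e_0,e_0\rangle=\sum_m w_mf[y_m]$, where the end weights are as stated and
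$$w_m=\frac{k_j^*}{\nu}\cdot\frac{1-(1-\kappa_1)h_j-y_m'}{y_m-y_m'}.$$
Substituting $(1-\kappa_0)(1-\kappa_1)h_j=(1-y_m)(1-y_m')$ gives the product form.

In the last case $\mu>0$, and $\mathbf Y$ is unitary with cyclic vector $e_0$. So its spectrum is simple and the weights are positive. Also $t_0^{-1}t_1^{-1}=\overline{\mathbf Y}$, so the coefficients of $\varepsilon_n^\circ$ are the conjugates of those of $\varepsilon_n$. ∎

**Note 5.2.** In the setting of [L2], take $\kappa_0=q^D$ and $\kappa_1=s^*/(r_1r_2)$. By [L2, Theorem 6.5], Lee's operator is $(sq)^{1/2}\mathbf Y$. After this rescaling, his $\varepsilon_i^-$ and $\varepsilon_i^+$ agree at the nodes with $\varepsilon_{2i}$ and $\varepsilon_{2i+1}$.

Theorem 9.4 in the arXiv text of [L2] is stated with complex conjugation, and with the squared norms of the eigenvectors of $\mathbf Y$ as weights. That form requires the eigenvectors to be orthogonal. For real $q$ the operator $\mathbf Y$ and its eigenvalues are real. Orthogonality would then force $t_0t_1=t_1t_0$, contrary to Lemma 4.1. Theorem 5.1 gives the relation that holds in this case.

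## 6 The operator $A'$

In this section $\theta$ is $\beta$-recurrent, $(\beta,D)$ is not exceptional, and $\theta_D$ is admissible. Define
$$\tilde p=\frac{1-h_1}{1+p},\qquad p'=(\beta+2)\tilde p-1,$$
$$H'=h_1+p'\rho+p\tilde\rho-q^{-1}\rho\tilde\rho-q\tilde\rho\rho,\qquad A'=\theta_0-(\theta_0-\theta_D)H'.$$
Replacing $q$ by $q^{-1}$ replaces $A'$ by its adjoint. We also record
$$H'-qH=h_1+(p'-q)\rho+(p-q)\tilde\rho+(q-q^{-1})\rho\tilde\rho.\tag{6.1}$$

Let $\gamma$ and $\psi$ now refer to the $\beta$-recurrent sequence $\{h_j\}$. We have $h_0=0$, $h_D=1$ and $h_{D-1}=h_1+p$. The equation $\psi(0,h_1)=\psi(1,h_1+p)$ reads $(1+p)\gamma=(2p-\beta)h_1+p^2-\beta p+1$. Equivalently,
$$\gamma=2h_1+p+p'-\beta.\tag{6.2}$$

**Proposition 6.1.** *The space $\mathbf W$ has a basis $\{v_m\}_{m\in\Omega}$ such that $Av_m=\theta_jv_m$ and $A'v_m=\theta_{j'}v_m$ for $m=(j,j')$.*

*Proof.* By Lemma 4.1, $H'$ acts as $h_1$ on $W_0$ and as $h_{D-1}$ on $W_D$. On each other $W_j$ its matrix is
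$$\begin{pmatrix}h_1+ph_j&(p-q)h_j(1-h_j)\\p-q^{-1}&h_1+p'+(p-\beta)(1-h_j)\end{pmatrix}.\tag{6.3}$$
By (6.2), the trace is $\beta h_j+\gamma=h_{j-1}+h_{j+1}$. By (3.1), the characteristic polynomial agrees with $(t-h_{j-1})(t-h_{j+1})$ at $t=h_1+ph_j$. So the two polynomials are equal. ∎

**Definition 6.2.** Define functions on $\Omega$ by $\xi(j,j')=\theta_j$ and $\xi'(j,j')=\theta_{j'}$, and put $u=\xi'-q\xi$. Let $\mathcal F_n(\theta,q)$ be the span of the first $n+1$ of
$$1,\ u,\ \xi,\ \xi u,\ \xi^2,\ \xi^2u,\ \dots$$

The points $(\xi,\xi')$ lie on a conic. So $\mathcal F_{2j}$ consists of all polynomials of degree at most $j$ in $\xi,\xi'$, and it does not depend on $q$.

**Lemma 6.3.** *For any $\beta$-recurrent sequence, the first $2D$ of these functions form a basis of $\mathbb C^\Omega$ if and only if $(\beta,D)$ is not exceptional.*

*Proof.* Suppose that $G_0(\xi)+uG_1(\xi)=0$, where $\deg G_0,\deg G_1\le D-1$. The function $u$ takes two values on each two-element block of type 0. So $G_0$ and $G_1$ are multiples of $\prod_{j=1}^{D-1}(t-\theta_j)$. A nontrivial relation therefore exists exactly when $u(0,1)=u(D,D-1)$, that is, when $p=q$. Apply Lemma 3.1. ∎

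**Remark 6.4.** For $q$-Racah type we can write $\theta_j=\alpha+\alpha'(\Lambda q^j+\Lambda^{-1}q^{-j})$. Put $y(j,j+1)=\Lambda q^j$ and $y(j,j-1)=\Lambda^{-1}q^{-j}$. Then $\xi$ is affine in $y+y^{-1}$ and $u$ is affine in $y^{-1}$. So $\mathcal F_n(\theta,q)=\mathcal L_n$ and $\mathcal F_n(\theta,q^{-1})=\check{\mathcal L}_n$. For the other types, the conic can degenerate to a parabola or a pair of lines.

## 7 Nonsymmetric polynomials of every type

Let $\theta,\theta^*$ be $\beta$-recurrent. Write $z,z'$ for the functions $\xi,\xi'$ formed from $\theta^*$.

**Definition 7.1.** A *dual matrix* for $(\theta,\theta^*,q)$ is an invertible $\Omega\times\Omega$ matrix $F$, with all ones in row $0$ and column $0$, such that:

1. row $n$ lies in $\mathcal F_n(\theta,q)$, and column $m$ lies in $\mathcal F_m(\theta^*,q)$;
2. for some nowhere-zero weights $w$ and $w^*$, row $n$ is $w$-orthogonal to $\mathcal F_{n-1}(\theta,q^{-1})$, and column $m$ is $w^*$-orthogonal to $\mathcal F_{m-1}(\theta^*,q^{-1})$.

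Let $A_F$ be the operator for which column $(j,j')$ is a $\theta_j$-eigenvector. We call $F$ *symmetrizable* if $A_FU\subseteq U$.

By Remark 6.4, this extends Definition 2.2. By Lemma 6.3, no dual matrix exists in the exceptional case. For the rest of this section we assume that $(\beta,D)$ is not exceptional.

For a Leonard system, admissibility in the next lemma is also proved, in the graph setting, in [LPS]. We write $i''=2i-i'$.

**Lemma 7.2.** *Suppose that $L$ is $Q$-polynomial. Then $\theta_D$ is admissible, and*
$$\mu(i,i')=k_i\,\frac{\bar\theta^*_i-\theta^*_{i''}}{\theta^*_{i'}-\theta^*_{i''}}\qquad(1\le i\le D-1).\tag{7.1}$$
*Moreover, $\pi z'-pz$ and $\tilde\pi z-\tilde p(z+z')$ are constant.*

*Proof.* Multiplication by $z$ is irreducible tridiagonal in the basis $\{f_j\}$. So $f_0=1$ is a polynomial in $z$ times $\sigma=f_D$. Hence $\sigma$ has no zeros, and (4.1) makes sense. We have
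$$\bar z(i):=\frac1{k_i}\sum_{i'}\mu(i,i')\theta^*_{i'}=\frac{\sigma\,Lz-L(\sigma z)}{(\theta_0-\theta_D)\,\sigma}(i).$$
Now $Lz\in\operatorname{span}(1,z)$ and $L(\sigma z)\in\operatorname{span}(f_{D-1},f_D)=\operatorname{span}(\sigma,\sigma z)$. So $\bar z$ is affine in $z$. Its end values are $\theta_1^*$ and $\theta_{D-1}^*$, whence $\bar z(i)=\bar\theta_i^*$. This gives (7.1).

For $1\le i\le D-1$ we have $\bar\theta_i^*-\theta^*_{i-1}=(p-p_i)(\theta^*_i-\theta_0^*)\neq0$. So every $\mu(i,i+1)$ is nonzero, and $\theta_D$ is admissible. Also $\pi z'=\bar z$.

Put $\eta=\rho z'=z'-\bar z$. It is nonzero on each two-element block of type 0, so $\rho\tilde\rho z=G\eta$ for some $G\in U$. Since $z+z'$ and $zz'$ are constant on blocks of type 1, we have $\tilde\rho(z^2)=(z+z')\tilde\rho z$. Applying $\pi$ gives
$$H(z^2)=(z+\bar z)Hz+G\,\pi(\eta^2).$$
Thus $G\pi(\eta^2)$ is a polynomial of degree at most 2 in $z$, and it vanishes at $i=0,D$. For $1\le i\le D-1$,
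$$\pi(\eta^2)(i)=-(\theta^*_{i-1}-\bar\theta^*_i)(\theta^*_{i+1}-\bar\theta^*_i).$$
By (3.1), this is a fixed nonzero multiple of $(\theta_i^*-\theta_0^*)(\theta_i^*-\theta_D^*)$. Hence $G$ is constant on $1,\dots,D-1$, and $\tilde\pi z\in\operatorname{span}(1,z,z')$.

Being constant on blocks of type 1, $\tilde\pi z$ is affine in $z+z'$. Modulo constants, $\pi\tilde\pi z\equiv(1-h_1)z$ and $\pi(z+z')\equiv(1+p)z$. So the coefficient is $\tilde p$. ∎

**Theorem 7.3.** *Suppose that $L$ is $Q$-polynomial, of any non-exceptional type. The vectors $v_m$ can be normalized by $v_m(0)=1$, and $F_{nm}=v_m(n)$ is then a symmetrizable dual matrix. If $F^\circ$ is the corresponding matrix for $q^{-1}$, then*
$$\sum_mw_mF_{nm}F^\circ_{n'm}=\frac{\delta_{nn'}}{\mu_n},\qquad\sum_n\mu_nF_{nm}F^\circ_{nm'}=\frac{\delta_{mm'}}{w_m}.$$
*Here $w_0=1/\nu$, $w_{2D-1}=k_D^*/\nu$, and*
$$w(j,j')=\frac{k_j^*}{\nu}\,\frac{\bar\theta_j-\theta_{j''}}{\theta_{j'}-\theta_{j''}}\qquad(1\le j\le D-1).$$

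*Proof.* **Rows.** Since $e_0^t\rho=0$ and $p\neq q$, (6.1) shows that $e_0^t(A'-qA)$ ends at $1$. The matrix $H$ is five-diagonal with nonzero $(n,n+2)$ entries. So $e_0^tA^k$ ends at $2k$, and $e_0^t(A'-qA)A^k$ ends at $2k+1$. Hence $e_n^t=e_0^tE_n(A,A')$ for some $E_n\in\mathcal F_n(\theta,q)$. Applying this to $v_m$ gives $v_m(n)=v_m(0)E_n(\theta_j,\theta_{j'})$. Thus $v_m(0)\ne0$, and row $n$ of $F$ is $E_n$.

**Columns.** Let $R_j$ be the space of polynomials of degree at most $j$ in $z,z'$. By Lemma 7.2, $\pi$ preserves $R_j$. A direct check on each block gives
$$\tilde\pi(zf)=z'\,\tilde\pi f+(\tilde\pi z-z')f.\tag{7.2}$$
By Lemma 7.2 and induction, $\tilde\pi$ also preserves $R_j$. Since $R_j$ contains $f_0,\dots,f_j$, a comparison of dimensions gives
$$\mathcal F_{2j}(\theta^*,q)=R_j=W_0+\dots+W_j\qquad(j\le D-1).$$
This settles the even columns. The last column is covered by Lemma 6.3.

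Let $1\le j\le D-1$. Put $u=z'-qz$ and $v=z^{j-1}u$. It remains to show that $H'v\equiv h_{j-1}v$ modulo $R_{j-1}$, for then $v_{2j-1}\in\mathbb Cv+R_{j-1}=\mathcal F_{2j-1}(\theta^*,q)$.

Put $\tilde c=1-(1+q)\tilde p$ and $[j]=1+q+\dots+q^{j-1}$. Modulo $R_{j-1}$ we have
$$\rho v\equiv v-(p-q)z^j,\qquad\tilde\pi v\equiv\tilde c\,\big((1+q)q^{j-1}z^j+[j]v\big).\tag{7.3}$$
The first formula, and the case $j=1$ of the second, follow from Lemma 7.2. For the induction step, the conic gives $z'u\equiv q^{-1}zu$ modulo $R_1$. So, modulo $R_j$,
$$z'z^j\equiv qz^{j+1}+zv,\qquad z'v\equiv q^{-1}zv,\qquad(\tilde\pi z-z')v\equiv-q^{-1}\tilde c\,zv.$$
Now use (7.2) and the identity $(1+q)q^{j-1}+q^{-1}([j]-1)=[j+1]$.

Apply (6.1) to $v$, using (7.3) and $\rho z^j=0$. The coefficient of $z^j$ is $-(p-q)$ times
$$p'-q+(q-q^{-1})(1-\tilde c[j])+\tilde c(1+q)q^{j-1}=p'+1-(\beta+2)\tilde p=0 .$$
By (6.2), the coefficient of $v$ is
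$$s_j=\gamma-h_1-(p-q^{-1})\,\tilde c\,[j].$$
Substituting $h_1=1-(1+p)\tilde p$ and $p'=(\beta+2)\tilde p-1$ gives $s_1=-qh_1$. It follows that $s_{j+1}=qs_j-q\gamma$. The sequence $h_{j-1}-qh_j$ has the same initial value and satisfies the same recurrence. Since $Hv\equiv h_jv$, we conclude that $H'v\equiv(qh_j+s_j)v=h_{j-1}v$.

**Orthogonality.** The columns $v^\circ_m$ of $F^\circ$ are the joint eigenvectors of the adjoints of $A$ and $A'$. So $\langle v_m,v_{m'}^\circ\rangle=\delta_{mm'}/w_m$ for some nonzero $w_m$. This is the second relation, and the first is equivalent to it. Together they give condition 2 of Definition 7.1.

Since $\langle e_0,v_m^\circ\rangle=1$, we have $e_0=\sum_m w_mv_m$. Lemma 4.1 then gives $\sum_{j'}w(j,j')v_{(j,j')}=(k_j^*/\nu)f_j$. Evaluate this at $0$, before and after applying $A'$. By (6.3) we obtain
$$\sum_{j'}w(j,j')=\frac{k^*_j}\nu,\qquad\sum_{j'}w(j,j')\,\theta_{j'}=\frac{k_j^*}{\nu}\,\bar\theta_j .$$
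These equations determine $w$. Finally, $A_F=A$ preserves $U$. ∎

**Theorem 7.4.** *Theorem 7.3 gives a bijection from the isomorphism classes of Leonard systems with eigenvalue sequences $\theta,\theta^*$ to the symmetrizable dual matrices for $(\theta,\theta^*,q)$. If $q\ne\pm1$, then every dual matrix is symmetrizable.*

*Proof.* Let $F$ be a dual matrix. Normalize $w_0^*=1$, and put $\Delta=\operatorname{diag}(w)$ and $\Delta^*=\operatorname{diag}(w^*)$. Let $W_j$ be the $\theta_j$-eigenspace of $A_F$. Then $W_0+\dots+W_j=\mathcal F_{2j}(\theta^*,q)$ for $j\le D-1$. This space is independent of $q$, so $F^t\Delta^*F$ has type 0. Hence $A_F$ is self-adjoint for the weights $w^*$. Likewise $F\Delta F^t$ has type 0.

Suppose that $q\neq\pm1$. Then $\mathcal F_{2j-1}(\theta,q)+\mathcal F_{2j-1}(\theta,q^{-1})=\mathcal F_{2j}(\theta,q)$. If rows $2j-1$ and $2j$ were orthogonal, row $2j$ would be orthogonal to every row, which is impossible. So $T=F\Delta F^t\Delta^*$ is unreduced of type 0. The matrix $F^{-1}TF=\Delta F^t\Delta^*F$ also has type 0. Therefore $T$ commutes with $A_F$, and the constant column is an eigenvector of $T$. The eigenspace containing it is exactly $U$, because $T$ is not scalar on any two-element block. Thus $F$ is symmetrizable.

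Now let $q$ be arbitrary and let $F$ be symmetrizable. The space $U\cap\mathcal F_{2j}(\theta^*,q)$ consists of the polynomials in $z$ of degree at most $j$. So $U\cap W_j$ is spanned by a polynomial $f_j$ in $z$ of degree $j$. The vector $f_D$ is a multiple of the last column, so $f_D(0)\neq0$.

A nonzero subspace of $U$ invariant under $A_F$ and $z$ is spanned by some of the $f_j$. It contains $f_D$, since $z$ raises degrees. Therefore:

$(*)$ No nonzero subspace of $U$ invariant under $A_F$ and $z$ consists of functions vanishing at $0$.

Applying $(*)$ to the radical of the form on $U$ shows that the block sums $k_i$ of $w^*$ are nonzero.

Let $L$ be the matrix of $A_F$ on $U$. Rows $0,\dots,2i$ of $F$ span $\mathcal F_{2i}(\theta,q)$, and $\xi\mathcal F_{2i}\subseteq\mathcal F_{2i+2}$. Hence $L_{il}=0$ for $l>i+1$. By self-adjointness $L$ is tridiagonal, and by $(*)$ it is irreducible. Its row sums are $\theta_0$, and its eigenvectors are the $f_j$. So $L$ is $Q$-polynomial, and the $k_i$ are those of Section 3.

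The $w^*$-average over blocks of type 0 is the orthogonal projection onto $U$, so it commutes with $A_F$. It therefore preserves $W_0+W_1$ and sends $z'$ into $\operatorname{span}(1,z)$. As in Lemma 7.2, this forces $w^*$ to be given by (7.1). Thus $w^*=\mu$.

By Theorem 7.3, $\mu$ pairs $\mathcal F_{m-1}(\theta^*,q)$ nondegenerately with $\mathcal F_{m-1}(\theta^*,q^{-1})$. So Definition 7.1 determines each column, and $F$ is the matrix attached to $L$. The map is injective because $L=A_F|_U$. ∎

**Example 7.5.** Symmetrizability is not automatic for $q=1$. Take $\theta_i=\theta_i^*=i$ and $0<t,t'<1$. Write $n=2l+\epsilon$ and $m=2l'+\epsilon'$ with $\epsilon,\epsilon'\in\{0,1\}$, and put
$$F_{nm}={}_2F_1(-l,-l';1-D;1/t)\,(1-\epsilon\epsilon'/t').$$
Here $z=l+\epsilon$ and $z'-z=1-2\epsilon$. By the orthogonality of the Krawtchouk polynomials, $F$ is a dual matrix with weights
$$\binom{D-1}{l}t^l(1-t)^{D-1-l}\,t'^{\,\epsilon}(1-t')^{1-\epsilon}.$$
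The ratio of the weights at $(i,i-1)$ and $(i,i+1)$ is $\frac{i}{D-i}\cdot\frac{t'(1-t)}{t(1-t')}$. Formula (7.1) requires the ratio $i/(D-i)$. So $F$ is not symmetrizable when $t\ne t'$.

## 8 Nonsymmetric Askey–Wilson polynomials and duality

We return to Definition 2.2, with arbitrary nodes and arbitrary $N\geq2$.

**Definition 8.1.** For nonzero $a,b,c,d,q$, put
$$y_{2k}=a^{-1}q^{-k},\qquad y_{2k-1}=aq^k.\tag{8.1}$$
These parameters are *$N$-regular* if:

1. $ab=q^{-(N+1)/2}$ when $N$ is odd, and $ac=q^{-N/2}$ when $N$ is even;
2. $y_0,\dots,y_N$ are distinct, and $\lambda_0,\dots,\lambda_N$ are distinct;
3. $y_m\notin\{a^{-1},b^{-1}\}$ for $m$ in a two-element block of type 0, and $y_m\notin\{c,d\}$ for $m$ in a two-element block of type 1.

The "if" part of the next theorem is a finite form of the known duality [S, KM]. The new content is the "only if" part.

**Theorem 8.2.** *Let $N\ge2$. Laurent polynomials $E_0,\dots,E_N$ with given nodes form an orthogonal system having a dual if and only if the following holds after a rescaling of $y$. There are $N$-regular parameters for which the nodes are (8.1), and $E_n$ is the nonsymmetric Askey–Wilson polynomial of degree $n$, normalized by $E_n[a^{-1}]=1$. The dual nodes are then proportional to $\lambda_n^{-1}$.*

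*Proof.* Suppose that a dual system exists. Let $M$ be the invertible matrix with entries $M_{mn}=E_n[y_m]=E^*_m[y_n^*]$. Let $\Delta,\Delta^*$ be the diagonal matrices of weights, and put
$$Y=\operatorname{diag}(y_m),\qquad Y^*=\operatorname{diag}(y_n^*),\qquad X=MY^*M^{-1},\qquad T=M\Delta^*M^t\Delta .$$
For $\tau,\upsilon\in\{0,1\}$, define $S_{\tau\upsilon}=X^\tau TY^\upsilon$. Then
$$S_{\tau\upsilon}=(M\Delta^*Y^{*\tau}M^t)\,\Delta Y^\upsilon,\qquad S'_{\tau\upsilon}:=M^{-1}S_{\tau\upsilon}M=\Delta^*Y^{*\tau}\,(M^t\Delta Y^\upsilon M).$$
Apply Lemma 2.3 to both systems. It shows that $S_{\tau\upsilon}$ is unreduced of type $\tau$, and that $S'_{\tau\upsilon}$ is unreduced of type $\upsilon$.

**Each $S=S_{\tau\upsilon}$ satisfies a quadratic equation.** If $\upsilon=1$, let $\chi$ be the characteristic polynomial of the first block of $S'$. Then $\chi(S)$ annihilates the first two columns of $M$, which span the functions $1$ and $y^{-1}$. On any block, the restrictions of these two functions span all functions. Since $\chi(S)$ is block diagonal, it vanishes. If $\tau=1$, use the same argument with the rows of $M$.

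If $\tau=\upsilon=0$, the first row of $M$ is a left eigenvector of $S'$, and all its entries are $1$. So the first diagonal entry of $S'$ is an eigenvalue of the block $\{1,2\}$. The characteristic polynomial $\chi$ of that block therefore annihilates the first three columns of $M$. Again $\chi(S)=0$.

The $2\times2$ blocks of $S$ are not scalar, so they all have the same characteristic polynomial.

**The nodes.** Compare determinants of blocks in $S_{\tau1}=S_{\tau0}Y$. This shows that $y_{2k-1}y_{2k}$ and $y_{2k}y_{2k+1}$ are both independent of $k$. Rescale $y$ so that the first product is $q_0=1$, and call the second $q_1=q$. With $a=y_0^{-1}$ we obtain (8.1).

**The operators.** The constant function is an eigenvector of $S_{\tau0}$, because $S'_{\tau 0}$ has type 0. Let $S_\tau$ be the multiple of $S_{\tau0}$ that fixes it. Then $S_0S_1^{-1}=y_0^*X^{-1}$. At a node in a two-element block of type $\tau$,
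$$S_\tau f[y]=f[y]+\phi(y)\big(f[q_\tau/y]-f[y]\big)$$
for some $\phi(y)\neq0$.

Let $t$ and $t'$ be the common traces of the $2\times2$ blocks of $S_\tau$ and of $S_\tau Y$. The blocks of $S_\tau Y$ have characteristic polynomial $\chi_\tau(y)=y^2-t'y+(t-1)q_\tau$. The two trace equations are
$$2-\phi(y)-\phi(q_\tau/y)=t,\qquad(1-\phi(y))\,y+\big(1-\phi(q_\tau/y)\big)\,q_\tau/y=t'.$$
Solving them gives
$$S_\tau f[y]=f[y]+\chi_\tau(y)\,\frac{f[q_\tau/y]-f[y]}{y^2-q_\tau}.\tag{8.2}$$
On a singleton block $\{m\}$ the matrix $S_\tau$ acts as $1$, so $\chi_\tau(y_m)=0$. For a Laurent polynomial $f$, the quotient in (8.2) is again a Laurent polynomial. Hence (8.2) holds at every node.

We may now write
$$\chi_0=(y-a^{-1})(y-b^{-1}),\qquad\chi_1=(y-c)(y-d),\tag{8.3}$$
where $y_N=b^{-1}$ for odd $N$ and $y_N=c$ for even $N$. The roots are nonzero, since $S_\tau Y$ is invertible. This gives conditions 1 and 3 of Definition 8.1. Comparing with Section 2, we find that on values at the nodes
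$$S_0=-(ab)^{-1}T_1,\qquad S_1=T_0+1+\frac{cd}q=-\frac{cd}q\,T_0^{-1}.\tag{8.4}$$
Therefore $T_1T_0$ acts as $\lambda_0y_0^*X^{-1}$. It preserves $\mathcal L_N$, on which evaluation is injective. So $E_n$ is an eigenfunction of $T_1T_0$, with eigenvalue $\lambda_n=\lambda_0y_0^*/y_n^*$. These eigenvalues are distinct. Finally, $E_n[a^{-1}]=E_0^*=1$.

**The converse.** Take $N$-regular parameters, and define $S_0,S_1$ by (8.2) and (8.3). They are unreduced of types 0 and 1 by condition 3. By condition 1 they satisfy (8.4), so they are invertible. The matrix $X=S_1S_0^{-1}$ has the nonsymmetric Askey–Wilson polynomials $E_n$ as eigenvectors, with distinct eigenvalues $y_n^*=\lambda_0/\lambda_n$.

Apply Lemma 2.1 to $X^{-1}=S_0S_1^{-1}$. It gives $e_m^t=e_0^tE_m^*[X]$ with $E_m^*$ of degree $m$. Thus $E_n[y_m]=E_n[y_0]E_m^*[y_n^*]$. So $E_n[y_0]\ne0$, and duality holds after normalization.

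The functional $\ell^*(g)=e_0^tg[X]e_0$ has nonzero weight at each $y_n^*$, because $e_0$ and $e_0^t$ are cyclic. For $g\in\mathcal L_{m-1}$, Lemma 2.1 gives
$$\ell^*(E_m^*\check g)=e_m^t\,g[X^{-1}]\,e_0=0.$$
So $\{E_m^*\}$ is an orthogonal system.

The two-element blocks of both types form a path. Hence there are nonzero weights for which both $S_0$ and $S_1$ are self-adjoint with respect to $\ell(fg)$. The adjoint of $X$ is then $S_0^{-1}XS_0$. So $\ell(E_n\cdot T_1^{-1}E_{n'})=0$ for $n'<n$. By (2.1), $\{E_n\}$ is an orthogonal system. ∎

**Remark 8.3.** The four matrices in the proof satisfy quadratic equations and the relation $S_{00}S_{10}^{-1}S_{11}S_{01}^{-1}=1$. Up to scalar factors, these are the defining relations of the DAHA of type $(C_1^\vee,C_1)$. Also, distinctness of the nodes (8.1) excludes $q=\pm1$ when $N\geq4$. So the Racah, Hahn and Krawtchouk types cannot have duality in the sense of Definition 2.2, and the degenerate conics of Section 7 are needed.

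## 9 Conclusion

Orthogonal Laurent polynomials like those of [L2] exist for every distance-regular graph. Duality singles out the truncated nonsymmetric Askey–Wilson polynomials. On conics, duality extends to every non-exceptional Leonard system, and in particular to every $Q$-polynomial distance-regular graph with $\beta\ne-2$ or $D$ even. No clique is required.

Two questions remain. We have not classified the non-symmetrizable dual matrices for $q=\pm1$, although Example 7.5 shows that they exist for $q=1$. Also, Section 7 assumes recurrent sequences and an even number of nodes, whereas Theorem 8.2 needs neither assumption.
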